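\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\RInd}{RInd}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frob}{^{\mathrm F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\uH}{\underline{H}}
\newcommand{\pH}{{}^{\mathrm p}\!H}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
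\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Weyl modules of singular highest weight]
{On the good filtration dimension of Weyl modules of singular highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the good filtration dimension of the Weyl module
$\Delta(\lambda)$, for every dominant weight $\lambda$ of the quantum general
linear group at any root of unity in characteristic zero. It is the largest
score that can be made in sliding the beads of $\lambda$ off the abacus. We
deduce a hook length formula for the projective dimension of every Weyl module
for the $q$-Schur algebra. For the algebraic group $\GL_n$ in characteristic
$p$ both formulas give lower bounds. The first is exact when $p$ is large
compared with $n$ and $\lambda/p$. The second is exact in all blocks of weight
$w<p$, and in any block its error is at most $w-s_p(w)$, where $s_p(w)$ is the
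sum of the $p$-adic digits of $w$.
\end{abstract}
\maketitle

\section*{Introduction}

The good filtration dimension of a module, defined by Friedlander and
Parshall~\cite{fripar}, is the length of its shortest resolution by modules
with a good filtration. For a Weyl module $\Delta(\lambda)$ it is the highest
degree in which $\Ext^*\bigl(\Delta(\mu),\Delta(\lambda)\bigr)$ can be
non-zero. Parker~\cite{parker2} showed that when $\lambda$ is regular this is
the number $d(\lambda)$ of hyperplanes between $\lambda$ and the fundamental
alcove. She proved this for reductive groups and for quantum $\GL_n$, and left
the singular weights as an open problem. At an $l$th root of unity with $l<n$,
every weight of quantum $\GL_n$ is singular.

Singular weights for $\GL_2$ and $\GL_3$ were treated in~\cite{parker1}, and
the case of one row with $n\ge|\lambda|$ goes back to Totaro~\cite{totaro} and
Donkin~\cite{donkbk}, section 4.8. For quantum groups in characteristic zero,
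Gruber~\cite{gruber} expressed the terms of the minimal tilting resolution of
$\Delta(\lambda)$ by inverse parabolic Kazhdan--Lusztig polynomials. The
problem is then to find the largest degree of these polynomials. The
corresponding problem in category $\mathcal O$ was studied by Coulembier and
Mazorchuk~\cite{coumaz}, who obtained estimates and special cases.

In this paper we solve Parker's problem for the Weyl and induced modules of
quantum $\GL_n$ in characteristic zero, for all $n$, $l$ and $\lambda$. We
place the numbers $\lambda_i+n-i$ on an abacus with $l$ runners and remove
them in steps, one bead leaving each occupied runner at each step. Every step
has an explicit score, and $\gfd\Delta(\lambda)$ is the largest possible total
score (theorem~\ref{thm:main}). For a regular weight there is just one step,
and its score is $d(\lambda)$. The theorem also gives the global dimension of
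every generalised $q$-Schur algebra for $\GL_n$ (corollary~\ref{cor:glob}).

When $n\ge|\lambda|$ the maximum can be found in closed form. By Ringel
duality we obtain, for every $q$-Schur algebra $S_q(n,r)$ in characteristic
zero,
$$\proj\Delta(\lambda)=\sum_{j}\sum_{c=1}^{l-1}\min(h_{j,0},h_{j,c}),$$
where $h_{j,c}$ is the number of hook lengths in column $j$ of $\lambda$ which
are congruent to $c$ modulo $l$ (theorem~\ref{thm:hook}).

The proof has two parts. We first show that the last term of the tilting
resolution lies in one particular Kazhdan--Lusztig cell
(proposition~\ref{propn:cell}). This is modelled on Irving's theorem on the
socles of generalised Verma modules~\cite{irving}. We then show that the
ribbon operators of Lascoux, Leclerc and Thibon~\cite{llt,lecthi} do not kill
this cell. They can therefore be used to lower the rank without shortening the
resolution.

In the last section we turn to the algebraic group $\GL_n$ in characteristic
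$p$, where both formulas are lower bounds. The first is exact on each facet
for all large $p$ (theorem~\ref{thm:largep}). The second is exact in blocks of
weight less than $p$, and we give a sharp bound for its error in every block
and every characteristic (theorem~\ref{thm:allp}). We do not determine the
exact values in the remaining modular cases, nor the dimensions of the simple
modules.

\section{Preliminaries}\label{sect:prelim}

Until section~\ref{sect:class}, $k$ is an algebraically closed field of
characteristic zero and $q\in k$ is a primitive $l$th root of unity with
$l\ge2$. We work with the Dipper--Donkin quantum group $q$-$\GL_n$, for which
we refer to~\cite{donkbk}. For a dominant weight
$\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ we have the Weyl module
$\Delta(\lambda)$, the induced module $\nabla(\lambda)$, the simple module
$L(\lambda)$ and the indecomposable tilting module $T(\lambda)$. If $\lambda$
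is a partition of $r$ then these are modules for $S_q(n,r)$. The conjugate
partition is denoted by $\lambda'$.

The \emph{good filtration dimension} $\gfd M$ of a module $M$ is the largest
$i$ such that $\Ext^i\bigl(\Delta(\mu),M\bigr)\ne0$ for some $\mu$. The
\emph{Weyl filtration dimension} $\wfd M$ is defined dually. We write $\proj$
and $\inj$ for projective and injective dimension over $S_q(n,r)$.
Contravariant duality gives $\gfd\Delta(\lambda)=\wfd\nabla(\lambda)$ and
$\proj\Delta(\lambda)=\inj\nabla(\lambda)$.

We put $\beta_i=\lambda_i+n-i$ and $B(\lambda)=\{\beta_1,\dots,\beta_n\}$. The
elements of $B(\lambda)$ are called \emph{beads} and the residue classes of
$\Z$ modulo $l$ are called \emph{runners}. We think of smaller integers as
lying lower down. If $\lambda$ is a partition then the other non-negative
integers are called \emph{gaps}. Moving a bead from $t$ to a gap at $t-l$
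removes a rim $l$-hook from $\lambda$. Its \emph{arm length} is the number of
gaps strictly between $t-l$ and $t$, and its \emph{leg length} is the number
of beads there. The number of such moves needed to reach the $l$-core is the
\emph{weight} of the block. The hook lengths in row $i$ of $\lambda$ are the
numbers $\beta_i-t$, where $t$ is a gap below $\beta_i$.

Let $W$ be the affine Weyl group. It consists of the bijections $w$ of $\Z$
with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Let $W_0$ be the finite
Weyl group and $w_0$ its longest element. We extend the sequence $\beta$ to
all of $\Z$ by $\beta_{i+n}=\beta_i-l$. The dot action of $w$ on $\lambda$
then replaces $(\beta_i)$ by $(\beta_{w^{-1}(i)})$.

Each orbit contains a unique weight $\lambda^0$ whose extended sequence is
weakly decreasing. Its stabiliser is a finite parabolic subgroup $W_J$, with
longest element $w_J$. Let $Y$ be the set of elements $y$ which are longest in
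$yW_J$. For $y\in Y$, the weight $y\cdot\lambda^0$ is dominant if and only if
$sy>y$ for every simple reflection $s\in W_0$. We denote the set of such $y$
by $Y^+$. All weights in one orbit have the same number of beads on each
runner.

\section{Tilting Resolutions}\label{sect:tilt}

Each Weyl module has a minimal tilting resolution
$$0\to\Delta(\lambda)\to T^0\to T^1\to\dots\to T^d\to0,\qquad T^d\ne0.$$
Let $e_{\lambda\mu}(v)$ be the polynomial in which the coefficient of $v^i$ is
the multiplicity of $T(\mu)$ as a summand of $T^i$. It is zero unless
$\mu\le\lambda$ and $\mu\in W\cdot\lambda$.

\begin{lem}\label{lem:length}
Over any field we have $\gfd\Delta(\lambda)=d=\max_\mu\deg e_{\lambda\mu}$ and
$\Ext^d\bigl(T^d,\Delta(\lambda)\bigr)\ne0$.
\end{lem}
\begin{proof}
The resolution computes $\Ext^*\bigl(M,\Delta(\lambda)\bigr)$ whenever $M$ has
a Weyl filtration, so $\gfd\Delta(\lambda)\le d$. By minimality the identity
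map of $T^d$ does not factor through $T^{d-1}$. It therefore gives a non-zero
element of $\Ext^d\bigl(T^d,\Delta(\lambda)\bigr)$.
\end{proof}

We need two known descriptions of $e_{\lambda\mu}$. Let $\mathcal F$ be the
Fock space of~\cite{lecthi}. This is the free $\Z[v,v^{-1}]$-module with basis
$\ket\lambda$ indexed by all partitions. It has a bar involution, and a
canonical basis of bar invariant elements $G(\mu)$ with
$G(\mu)\in\ket\mu+\sum_\lambda v\Z[v]\ket\lambda$. A bar invariant element of
$\sum_\lambda v\Z[v]\ket\lambda$ is zero.

Let $H_w$ and $\uH_w$ be the standard and Kazhdan--Lusztig bases of the Hecke
algebra of $W$, normalised as in~\cite{soergel}. For $x$ shortest in $xW_J$ we
define polynomials $m_{x,y}$ by
$$H_x\uH_{w_J}=\sum_{y\in Y}m_{x,y}(-v)\,\uH_y .$$

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(i)] If $\lambda$ and $\mu$ are partitions with at most $n$ parts then
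$e_{\lambda\mu}$ does not depend on $n$. In $\mathcal F$ we have
$\ket\lambda=\sum_\mu e_{\lambda\mu}(-v)\,G(\mu)$.
\item[(ii)] Suppose that $\lambda=x\cdot\lambda^0$ is dominant, with $x$
shortest in $xW_J$, and that $\mu=y\cdot\lambda^0$ with $y\in Y^+$. Then
$e_{\lambda\mu}=m_{x,y}$.
\end{enumerate}
\end{thm}
\begin{proof}
See~\cite{gruber}, section 4, for the formula in terms of Kazhdan--Lusztig
polynomials, and \cite{varvas} and \cite{lecthi} for the translation into the
Fock space. For $q$-$\GL_n$ no restriction on $l$ is needed. Indeed, under
Ringel duality (\cite{donkbk}, section 4.1) the statement becomes the formula
for $\Ext^*\bigl(\Delta(\lambda'),L(\mu')\bigr)$ given by \cite{svv} and
\cite{ko}.
\end{proof}

If a runner carries no bead then we may delete it and renumber the remaining
positions in order. This gives a weight $\tilde\lambda$ on an abacus with
$l-1$ runners. The next result is a form of the runner removal theorem of
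James and Mathas~\cite{jammat}.

\begin{cor}\label{cor:runner}
Suppose $l\ge3$. Then $\gfd\Delta(\lambda)$, taken at an $l$th root of unity,
is equal to $\gfd\Delta(\tilde\lambda)$, taken at an $(l-1)$th root of unity.
\end{cor}
\begin{proof}
The renumbering preserves all equalities and inequalities between the terms of
the extended sequence $(\beta_i)$. So it does not change $x$ or $J$, and we
may apply lemma~\ref{lem:length} and theorem~\ref{thm:known} (ii).
\end{proof}

Let $\lambda$ and $\nu$ be partitions, displayed with the same number of
beads. We say that $\lambda/\nu$ is a \emph{horizontal strip} if $\nu$ is
obtained by sliding beads of $\lambda$ down their runners so that no bead
reaches the original position of another. We allow $\nu=\lambda$. Making the
single moves $t\mapsto t-l$ in decreasing order of $t$ removes a sequence of
rim $l$-hooks. We write $\arm(\lambda/\nu)$ for the sum of their arm lengths.
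These are the horizontal ribbon strips of~\cite{llt}.

\begin{thm}\label{thm:ribbon}
The linear operator $U$ on $\mathcal F$ given by
$U\ket\lambda=\sum_\nu(-v)^{\arm(\lambda/\nu)}\ket\nu$, summed over horizontal
strips, commutes with the bar involution.
\end{thm}
\begin{proof}
See~\cite{lecthi}, sections 6 and 7. The part of $U$ which removes $j$ hooks
is $(-v)^{(l-1)j}\,\mathcal U_j$, where $\mathcal U_j$ is the lowering
operator of that paper. This is a rational polynomial of weight $j$ in the
Heisenberg operators $B_1,B_2,\dots$, which satisfy
$\overline{B_if}=v^{2(l-1)i}B_i\bar f$.
\end{proof}

\begin{cor}\label{cor:identity}
For all partitions $\lambda$ and $\kappa$ we have
$$\sum_\nu v^{\arm(\lambda/\nu)}e_{\nu\kappa}(v)=\sum_\mu e_{\lambda\mu}(v).$$
The first sum is over horizontal strips $\lambda/\nu$. The second is over
horizontal strips $\mu/\kappa$ with $\arm(\mu/\kappa)=0$.
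\end{cor}
\begin{proof}
The element $UG(\mu)$ is bar invariant and has coefficients in $\Z[v]$. At
$v=0$ it is the sum of the $\ket\kappa$ with $\arm(\mu/\kappa)=0$, so it is
equal to the sum of the corresponding $G(\kappa)$. We now apply $U$ to the
equation in theorem~\ref{thm:known} (i), compare coefficients of $G(\kappa)$
and replace $v$ by $-v$.
\end{proof}

\begin{lem}\label{lem:parts}
If $\mu/\kappa$ is a horizontal strip then $\mu$ has at most $l$ more parts
than $\kappa$.
\end{lem}
\begin{proof}
The number of parts is the number of beads minus the position of the lowest
gap. Let $t$ be the lowest gap of $\mu$. A bead which arrives at $t$ starts at
$t+l$ or above, and no other bead reaches its starting position. So $t$ or
$t+l$ is a gap of $\kappa$.
\end{proof}

\section{The Last Term of a Tilting Resolution}\label{sect:last}

The proof of the following proposition makes no use of type $A$.

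\begin{propn}\label{propn:cell}
Let $\lambda=x\cdot\lambda^0$ be dominant, with $x$ shortest in $xW_J$.
Suppose that $y\in Y^+$ and that $T(y\cdot\lambda^0)$ is a summand of the last
term $T^d$ of the minimal tilting resolution of $\Delta(\lambda)$. Then $y$
lies in the two-sided cell of $w_J$.
\end{propn}
\begin{proof}
We use Iwahori equivariant complexes on the partial affine flag variety of
$\SL_n\bigl(\C((t))\bigr)$ of type $J$. The simple perverse sheaves are the
$\IC_z$ with $z\in Y$, and $\IC_{w_J}$ is supported at the base point.
Complexes on the full affine flag variety act on the left by convolution.

Let $j_{w!}$ and $j_{w*}$ be the standard and costandard perverse sheaves on
the full affine flag variety. The functors $j_{w!}*-$ and $j_{w^{-1}*}*-$ are
mutually inverse. The first is left exact and the second is right exact for
the perverse t-structure, because the convolution maps involved are affine.
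See~\cite{arkbez}, section 3.

The standard perverse sheaf $M=j_{x!}*\IC_{w_J}$ has a weight filtration with
semi-simple layers. The multiplicity of $\IC_z$ in the $i$th layer from the
top is the coefficient of $v^i$ in $m_{x,z}$, by \cite{bbd}, section 5.3, and
\cite{kazlus}.

We define two triangulated subcategories by naming the composition factors
allowed in their perverse cohomology. For $\mathcal S$ these are the $\IC_z$
with $z\notin Y^+$. For $\mathcal D$ they are the $\IC_z$ with $z$ outside the
two-sided cell of $w_J$. Every $z\in Y$ satisfies $z\le_Lw_J$, and convolving
$\IC_z$ with any complex gives only factors $\IC_{z'}$ with $z'\le_Lz$. If
$z'$ is in the cell of $w_J$ then so is $z$. Hence $\mathcal D$ is stable
under convolution.

By theorem~\ref{thm:known} (ii), $\IC_y$ occurs in layer $d$ of $M$ and all
lower layers belong to $\mathcal S$. So there are subobjects
$N'\subset N\subset M$ with $N'\in\mathcal S$ and $N/N'\cong\IC_y$. Put
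$$K=\pH^0(j_{w_0!}*N).$$

We first show that $K\ne0$. The composition factors of $j_{w_0!}$ are the unit
object, which occurs once, and simple sheaves labelled by elements $u\ne1$ of
$W_0$. Such a $u$ has $su<u$ for some simple reflection $s\in W_0$, so
convolution with its sheaf takes every complex into $\mathcal S$. Thus $K$ and
$N$ have the same composition factors outside $\mathcal S$, and $\IC_y$ is one
of these.

Next, if $sz<z$ for a simple reflection $s\in W_0$ then
$j_{s!}*\IC_z\cong\IC_z[-1]$. As $j_{w_0!}\cong j_{w_0s!}*j_{s!}$, it follows
that $j_{w_0!}*N'$ lies in strictly positive perverse degrees. Hence $K$
embeds in $\pH^0(j_{w_0!}*\IC_y)$.

Suppose now that $y$ is not in the cell of $w_J$. Then $\IC_y\in\mathcal D$,
and so $K\in\mathcal D$. By left exactness $K$ embeds in $\pH^0(j_{w_0!}*M)$,
which gives a non-zero morphism $K\to j_{w_0!}*j_{x!}*\IC_{w_J}$. We therefore
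have a non-zero morphism
$$j_{x^{-1}*}*j_{w_0*}*K\longrightarrow\IC_{w_J}.$$
The source lies in non-positive perverse degrees, so its $\pH^0$ maps onto
$\IC_{w_J}$. But the source belongs to $\mathcal D$, and this is a
contradiction.
\end{proof}

\begin{cor}\label{cor:equal}
Suppose that $B(\lambda)$ meets every runner and that
$\deg e_{\lambda\mu}=\gfd\Delta(\lambda)$. Then $B(\mu)$ contains $l$
consecutive integers.
\end{cor}
\begin{proof}
For $w\in W$ let $c(w)$ be the least number of subsets of $\Z$, on each of
which $w^{-1}$ is decreasing, needed to meet every residue class modulo $n$.
This is the number of parts of the partition attached to $w$ by Lusztig and
Shi. It is therefore constant on two-sided cells \cite{lusztig,shi}.

Let $y\in Y$ and let $(\gamma_i)$ be the extended sequence of
$y\cdot\lambda^0$. For $i<j$ we have $y^{-1}(i)>y^{-1}(j)$ if and only if
$\gamma_i\le\gamma_j$, since $y$ is longest in its coset. When $y=w_J$ the
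sequence is weakly decreasing, so $y^{-1}$ is decreasing on a set exactly when
$\gamma$ is constant on it. As all $l$ runners are occupied we get $c(w_J)=l$.

Now take $y\cdot\lambda^0=\mu$ and suppose that $B(\mu)$ does not contain $l$
consecutive integers. Then $\gamma_i-\gamma_{i+l-1}\ge l$ for
$1\le i\le n-l+1$. Let $i_0>i_1>\cdots$ be the elements of $\{1,\dots,n\}$ in
one residue class modulo $l-1$. The sequence $i_0,\ i_1+n,\ i_2+2n,\dots$ is
increasing and $\gamma$ is weakly increasing along it. So $c(y)\le l-1$, which
contradicts proposition~\ref{propn:cell}.
\end{proof}

\section{The Good Filtration Dimension of the Weyl Modules}\label{sect:gfd}

\begin{defn}\label{defn:step}
Let $B$ be a finite non-empty set of integers. A \emph{step} from $B$ is the
following operation. On each runner which meets $B$, say in $b_1>\dots>b_m$,
we slide $b_i$ for $i<m$ to a position $c_i$ on that runner with
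$b_i\ge c_i>b_{i+1}$. We slide $b_m$ off the abacus, and put $c_m=-\infty$. We
write $B\to C$, where $C$ is the set of beads which remain.

A position $t$ on such a runner is \emph{vacated} if $b_i\ge t>c_i$ for some
$i$. It is \emph{unvisited} if there is no $i$ with $b_i\ge t\ge c_i$.
Positions on runners which do not meet $B$ are neither. The \emph{score}
$a(B,C)$ is the number of pairs $(t,u)$ with $t$ vacated, $u$ unvisited and
$t-l<u<t$. We put
$$g(B)=\max\ \sum_{j=1}^{s}a(B_{j-1},B_j),$$
the maximum being over all sequences of steps
$B=B_0\to B_1\to\dots\to B_s=\emptyset$. We also put $g(\emptyset)=0$.
\end{defn}

Thus a sequence of steps is a choice of one Gelfand--Tsetlin pattern for each
runner. The number $g(B)$ is unchanged if we translate $B$ or delete an empty
runner. The score can also be written in a form which resembles the formula
for $d(\lambda)$.

\begin{lem}\label{lem:score}
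We have
$$a(B,C)=\sum_{b>b'}\Bigl\lfloor\frac{b-b'}{l}\Bigr\rfloor
+\sum_{c>c'}\Bigl\lceil\frac{c-c'}{l}\Bigr\rceil
-\sum_{b,c}\Bigl|\Bigl\lceil\frac{b-c}{l}\Bigr\rceil\Bigr|,$$
where $b,b'\in B$ and $c,c'\in C$, and each sum is over pairs lying on
different runners.
\end{lem}
\begin{proof}
Write $[P]$ for $1$ or $0$ according as $P$ is true or false. On an occupied
runner the indicator functions of the vacated and unvisited positions are
$$\sum_b[t\le b]-\sum_c[t\le c]\qquad\mbox{and}\qquad
\sum_b[u>b]-\sum_c[u>c-l],$$
with $b$ and $c$ running over that runner. Let $z$ and $z'$ lie on different
runners. The number of pairs $(t,u)$ on these two runners with $t\le z$,
$u>z'$ and $t-l<u<t$ is $\max\bigl(0,\lfloor(z-z')/l\rfloor\bigr)$. The
formula follows on multiplying out.
\end{proof}

\begin{lem}\label{lem:strip}
Let $\lambda$ be a partition with at most $n$ parts such that $B(\lambda)$
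meets every runner. The steps $B(\lambda)\to C$ correspond bijectively to the
horizontal strips $\lambda/\nu$ in which $\nu$ has at most $n-l$ parts. Here
$C-l$ is the set of $n-l$ beads of $\nu$, and
$a\bigl(B(\lambda),C\bigr)=\arm(\lambda/\nu)$.
\end{lem}
\begin{proof}
Displayed with $n$ beads, $\nu$ has at most $n-l$ parts exactly when the
positions $0,\dots,l-1$ are all occupied. This says that the lowest bead on
each runner has been slid as far as it will go, which gives the bijection.

The single moves in the strip start at the vacated positions $t\ge l$. When
the move from $t$ is made, all moves from higher positions have been made and
none from lower ones. So a position $u$ with $t-l<u<t$ is a gap at that moment
if and only if it is unvisited. The vacated positions $t<l$ add nothing to the
score, since every position below $l$ is visited.
\end{proof}

\begin{thm}\label{thm:main}
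For every dominant weight $\lambda$ of $q$-$\GL_n$ we have
$$\gfd\Delta(\lambda)=\wfd\nabla(\lambda)=g\bigl(B(\lambda)\bigr).$$
\end{thm}
\begin{proof}
We use induction on $n$, for all $l$ at once. The case $n=0$ is trivial. If
only one runner is occupied then every score is zero. In this case
$\Delta(\lambda)$ is, up to a power of the determinant, the tensor product of
the Steinberg module with the Frobenius twist of a simple module. It is
therefore simple and tilting, and both sides are zero.

So by corollary~\ref{cor:runner} we may assume that every runner is occupied.
After tensoring with a power of the determinant we may also assume that
$\lambda$ is a partition.

We sum the identity of corollary~\ref{cor:identity} over all partitions
$\kappa$ with at most $n-l$ parts. On the left only partitions $\nu$ with at
most $n-l$ parts contribute, since $e_{\nu\kappa}\ne0$ implies $\kappa\le\nu$.
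On the right only partitions $\mu$ with at most $n$ parts contribute, by
lemma~\ref{lem:parts}. Using lemma~\ref{lem:strip} we obtain
\begin{equation}\label{eq:main}
\sum_{B(\lambda)\to C}v^{a(B(\lambda),C)}\sum_\kappa e_{\nu\kappa}(v)
=\sum_\mu N_\mu\,e_{\lambda\mu}(v).
\end{equation}
Here $\nu$ is the weight of $q$-$\GL_{n-l}$ with beads $C-l$, and $N_\mu$ is
the number of steps from $B(\mu)$ with score zero.

All coefficients in \eqref{eq:main} are non-negative, so no cancellation
occurs. By lemma~\ref{lem:length} and induction, the polynomial
$\sum_\kappa e_{\nu\kappa}$ has degree $g(C)$. Thus the left side has degree
$g\bigl(B(\lambda)\bigr)$.

The right side has degree at most $\gfd\Delta(\lambda)$. Choose $\mu$ with
$\deg e_{\lambda\mu}=\gfd\Delta(\lambda)$. By corollary~\ref{cor:equal},
$B(\mu)$ contains $l$ consecutive integers, the largest of which we call $z$.
Leave the beads above $z$ where they are and slide all the others as far as
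the rules allow. Every position up to $z$ is then visited and no position
above $z$ is vacated, so this step has score zero. Hence $N_\mu>0$, and the
right side has degree exactly $\gfd\Delta(\lambda)$.
\end{proof}

\begin{cor}\label{cor:glob}
Let $\Pi$ be a finite saturated set of dominant weights. The generalised
$q$-Schur algebra $S_q(\Pi)$ has global dimension
$2\max_{\lambda\in\Pi}g\bigl(B(\lambda)\bigr)$.
\end{cor}
\begin{proof}
The maximum is the Weyl filtration dimension of $S_q(\Pi)$, by
\cite{parker2}, lemma 2.10. Mazorchuk and Ovsienko~\cite{mazovs} proved that
the global dimension is twice this number for any quasi-hereditary algebra
with a simple preserving duality.
\end{proof}

If $\lambda$ is regular then the only step has $C=\emptyset$, and
lemma~\ref{lem:score} gives the value $d(\lambda)$ of \cite{parker2}, theorem
4.2. Suppose next that $\lambda$ lies on exactly one wall, so that just two
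beads $\beta_a>\beta_b$ share a runner. Then
$$\gfd\Delta(\lambda)=
\sum_{\substack{i<j\\(i,j)\ne(a,b)}}
\Bigl\lfloor\frac{\beta_i-\beta_j}{l}\Bigr\rfloor
-\min_c\sum_{i\ne a,b}\Bigl|\Bigl\lceil\frac{\beta_i-c}{l}\Bigr\rceil\Bigr|,$$
where $c$ runs over the positions on that runner with $\beta_a\ge c>\beta_b$.

\begin{rem}
For singular weights the dimension need not increase with the weight. If $l=2$
and $n=4$ then it is $2$ for $(2,2,0,0)$ and $1$ for $(3,1,0,0)$.

The maximum in theorem~\ref{thm:main} can also be a genuine optimisation
problem. Suppose that each runner $R$ carries two beads, at $x_R$ and
$x_R-2l$, and draw an arrow $R\to R'$ when $0<x_R-x_{R'}<l$. At the first step
the bead $x_R$ either stays or moves to $x_R-l$. By lemma~\ref{lem:score}, the
total score is a constant plus twice the number of arrows from a bead which
stays to a bead which moves. So here $\gfd\Delta(\lambda)$ computes the
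largest directed cut in a unit interval graph.
\end{rem}

\section{The Projective Dimension of the Weyl Modules}\label{sect:proj}

Let $\lambda$ be a partition, and let $h_{j,c}$ be the number of hook lengths
in column $j$ of $\lambda$ which are congruent to $c$ modulo $l$. We put
$$h(\lambda)=\sum_j\sum_{c=1}^{l-1}\min(h_{j,0},h_{j,c}).$$

\begin{lem}\label{lem:hooks}
Among all ways of reducing $\lambda$ to its $l$-core by removing rim
$l$-hooks, the largest total leg length is $h(\lambda)$ and the largest total
arm length is $h(\lambda')$.
\end{lem}
\begin{proof}
By conjugation it is enough to treat arm lengths. The arm and leg lengths of a
hook add up to $l-1$, so we must minimise the number of times that one bead
passes another. Two beads whose order in the core differs from their order in
$\lambda$ pass an odd number of times, and any other two pass an even number
of times. Now move the beads to their final positions one at a time, beginning
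with the lowest. Any two beads then pass at most once, so this procedure is
optimal.

Suppose that the row belonging to the bead $b$ has $h_c$ hook lengths
congruent to $c$. When the turn of $b$ comes it makes $h_0$ moves. For $0<c<l$
the gaps below $b$ on the runner of $b-c$ are at that time $b-c-il$ with
$0\le i<h_c$. So $b$ passes $\min(h_0,h_c)$ of them.
\end{proof}

\begin{lem}\label{lem:ringel}
Let $\lambda$ be a partition of $r$ with at most $n$ parts. Over any field,
$\proj\Delta(\lambda)$ does not depend on $n$, and it is equal to
$\gfd\Delta(\lambda')$ computed in any rank $N\ge r$.
\end{lem}
\begin{proof}
The minimal projective resolution of $\Delta(\lambda)$ involves only the
projective covers of modules $L(\mu)$ with $\mu\ge\lambda$. Such $\mu$ have at
most $n$ parts, so truncation from a larger rank to rank $n$ preserves this
resolution. In rank $N\ge r$, Ringel duality (\cite{donkbk}, section 4.1)
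takes the minimal tilting resolution of $\nabla(\lambda')$ to the minimal
projective resolution of $\Delta(\lambda)$.
\end{proof}

\begin{thm}\label{thm:hook}
Let $\lambda$ be a partition of $r$ with at most $n$ parts. Over $S_q(n,r)$ we
have
$$\proj\Delta(\lambda)=\inj\nabla(\lambda)=h(\lambda).$$
If $n\ge r$ then $\gfd\Delta(\lambda)=h(\lambda')$.
\end{thm}
\begin{proof}
By lemma~\ref{lem:ringel} we need only prove the last statement. We use the
description of $h(\lambda')$ as a largest total arm length.

We first show, by induction on $n$, that
$g\bigl(B(\lambda)\bigr)\le h(\lambda')$ for all $n$ and $l$. This is clear if
only one runner is occupied. Deleting an empty runner shortens every arm and
does not change $g$, so we may assume that every runner is occupied. The
inequality then follows from lemma~\ref{lem:strip}, since
$\arm(\lambda/\nu)+h(\nu')\le h(\lambda')$.

For the reverse inequality we use induction on $r$, and we may suppose that
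$\lambda$ is not a core. As $\gfd\Delta(\lambda)$ is the same for all $n\ge r$
we may take $n\ge r+l$. Every runner is then occupied. Let $\lambda/\nu$ be
the first hook in an optimal sequence of removals. It is a horizontal strip,
so lemma~\ref{lem:strip} and theorem~\ref{thm:main} give
$$\gfd\Delta(\lambda)\ge\arm(\lambda/\nu)+h(\nu')=h(\lambda').\qedhere$$
\end{proof}

\section{The classical case}\label{sect:class}

We now take $k$ of characteristic $p$, and let $\Delta(\lambda)$ denote the
Weyl module for the algebraic group $\GL_n$. The functions $g$ and $h$ are
formed with $l=p$.

\begin{lem}\label{lem:lower}
For all $p$ and $\lambda$ we have
$\gfd\Delta(\lambda)\ge g\bigl(B(\lambda)\bigr)$. If $\lambda$ is a partition
then $\proj\Delta(\lambda)\ge h(\lambda)$.
\end{lem}
\begin{proof}
We may assume that $\lambda$ is a partition. Let $\zeta$ be a primitive $p$th
root of unity. The algebra $S_\zeta(n,r)$ and its Weyl modules are free over
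$\Z_p[\zeta]$ and specialise to $S(n,r)$ and its Weyl modules. So one complex
of free $\Z_p[\zeta]$-modules computes
$\Ext^*\bigl(\Delta(\mu),\Delta(\lambda)\bigr)$ in both cases, and the
dimensions over $k$ are at least those in characteristic zero. Now apply
theorems~\ref{thm:main} and \ref{thm:hook} and lemma~\ref{lem:ringel}.
\end{proof}

The inequalities can be strict. For example the weight $(p-1)\rho+p\nu$ has
$g=0$, while its Weyl module has the same good filtration dimension as
$\Delta(\nu)$. The next theorem applies in particular to all restricted
weights.

\begin{thm}\label{thm:largep}
Fix $n$ and a constant $c$. If $p$ is sufficiently large then
$\gfd\Delta(\lambda)=g\bigl(B(\lambda)\bigr)$ for every dominant weight
$\lambda$ of $\GL_n$ with $\lambda_1-\lambda_n\le cp$.
\end{thm}
\begin{proof}
If $n\le2$ and $p$ is large then $\lambda$ is regular or $\Delta(\lambda)$ is
simple. So we take $p>n\ge3$. Write $\lambda=x\cdot\lambda^0$ as before. Only
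finitely many pairs $(x,J)$ occur as $p$ varies, and we fix one. By
theorems~\ref{thm:known} and \ref{thm:main}, the number
$g=g\bigl(B(\lambda)\bigr)$ is the largest degree of $m_{x,y}$ for $y\in Y^+$.

Riche and Williamson (\cite{ricwil}, part II) proved that the diagrammatic
Hecke category of $W$ over $k$ acts on the right on the principal block. The
object $B_s$ acts by the wall crossing functor, and the dot $B_s\to\mathbf 1$
acts by an adjunction morphism. We ignore grading shifts. Let $F_x$ be the
Rouquier complex, that is the product of the complexes $B_s\to\mathbf 1$ (in
degrees $0$ and $1$) over a reduced expression for $x$. The short exact
sequences for crossing a wall show that $L(0)\cdot F_x\cong\Delta(x\cdot0)$ in
the derived category.

Over $\Q$ the minimal complex of $F_xB_{w_J}$ is linear, by Patimo's theorem
on singular Rouquier complexes~\cite{patimo}. So the multiplicity of the
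indecomposable object $B_y$ in its $i$th term is the coefficient of $v^i$ in
$m_{x,y}$. (These multiplicities depend only on the Cartan matrix of the
realisation, as they can be computed after killing the polynomials of positive
degree on the left.) Over $\Q$ we also have the following facts, for the
finitely many $y\in Y$ with $y\le xw_J$.
\begin{enumerate}
\item[(a)] The object $B_{w_J}$ is self dual, and $B_y$ is a summand of
$B_yB_{w_J}$.
\item[(b)] If $y\notin Y^+$ then $B_y$ is a summand of $B_sB_y$ for some
simple reflection $s\in W_0$.
\item[(c)] The Bott--Samelson object of a reduced expression for $y$ is the
sum of $B_y$ and summands of Bott--Samelson objects of shorter expressions.
\end{enumerate}
All these statements are expressed by finitely many identities between
morphisms, so they remain true over $k$ when $p$ is large.

By (b) we have $L(0)\cdot B_y=0$ for $y\notin Y^+$. Hence
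$\Delta(x\cdot0)\cdot B_{w_J}$ is isomorphic to a complex of tilting modules
in degrees at most $g$. Now let $T(y\cdot\lambda^0)$, with $y\in Y^+$, occur
in the tilting resolution of $\Delta(\lambda)$. Its translate to the principal
block is $T(y\cdot0)$ by \cite{jantz}, II, proposition E.11. This is a summand
of $L(0)\cdot B_yB_{w_J}$ by (a) and (c). Thus
$$\Ext^i\bigl(T(y\cdot\lambda^0),\Delta(\lambda)\bigr)\cong
\Ext^i\bigl(T(y\cdot0),\Delta(x\cdot0)\bigr)$$
is a summand of $\Ext^i\bigl(L(0)\cdot B_y,\ \Delta(x\cdot0)\cdot B_{w_J}\bigr)$,
which is zero for $i>g$. Lemmas~\ref{lem:length} and \ref{lem:lower} complete
the proof.
\end{proof}

For the projective dimension we can say more, with no condition on $p$. Let
$E$ be the natural module. Let $\mathcal C$ be the smallest class of objects
in the derived category which is closed under extensions and contains
$\nabla(\mu)[-j]$ for all partitions $\mu$ and all $j\le h(\mu)$. For
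$M\in\mathcal C$ we have
\begin{equation}\label{eq:vanish}
\Ext^i\bigl(\Delta(\lambda),M\bigr)=0\quad\mbox{for } i>h(\lambda).
\end{equation}

\begin{lem}\label{lem:bott}
The class $\mathcal C$ is stable under tensoring with the Frobenius twist
$(\bigwedge^cE)\frob$.
\end{lem}
\begin{proof}
Let $\RInd$ be derived induction from the Borel subgroup. By Kempf's vanishing
theorem and the tensor identity, $\nabla(\mu)\otimes(\bigwedge^cE)\frob$ is an
iterated extension of the objects $\RInd(\mu+p\varepsilon)$, where
$\varepsilon$ runs over the weights of $\bigwedge^cE$. Let $\gamma$ be the
sequence obtained from the beads of $\mu$ by adding $p\varepsilon$. If a term
of $\gamma$ exceeds an earlier one then it does so by less than $p$.

We sort $\gamma$ by exchanging adjacent terms which are out of order. By
\cite{jantz}, II, proposition 5.4, each exchange shifts the cohomology by one
degree, and the cohomology is zero if two adjacent terms are equal. So
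$\RInd(\mu+p\varepsilon)$ is zero if $\gamma$ has a repeated term. Otherwise
it is $\nabla(\lambda)[-j]$, where $B(\lambda)$ is the set of terms of
$\gamma$ and $j$ is the number of exchanges.

In the second case we raise the chosen beads by $p$ one at a time, beginning
with the highest. This adds $c$ rim $p$-hooks to $\mu$, with total leg length
$j$. Hence $h(\mu)+j\le h(\lambda)$ by lemma~\ref{lem:hooks}, as required.
\end{proof}

We write $s_p(w)$ for the sum of the digits of $w$ in base $p$.

\begin{thm}\label{thm:allp}
Let $p$ be any prime and let $\lambda$ be a partition of $r$, with at most $n$
parts, in a block of weight $w$. Over the Schur algebra $S(n,r)$ we have
$$h(\lambda)\le\proj\Delta(\lambda)\le h(\lambda)+w-s_p(w).$$
In particular $\proj\Delta(\lambda)=h(\lambda)$ if $w<p$. When $n\ge r$ the
same statements hold for $\gfd\Delta(\lambda)$, with $h(\lambda')$ in place of
$h(\lambda)$.
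\end{thm}
\begin{proof}
By lemmas~\ref{lem:ringel} and \ref{lem:lower} it is enough to prove the upper
bound on $d=\proj\Delta(\lambda)$ when $n\ge r$. Choose $\mu$ with
$\Ext^d\bigl(\Delta(\lambda),L(\mu)\bigr)\ne0$, and write $\mu=\tau+p\nu$ with
$\tau$ column $p$-regular. Since $\mu$ has the same core as $\lambda$, the
number $b=|\nu|$ is at most $w$.

By Steinberg's theorem $L(\mu)\cong L(\tau)\otimes L(\nu)\frob$, and $L(\tau)$
is a quotient of $E^{\otimes|\tau|}$ by \cite{green}, section 6.4. The functor
$\Ext^d\bigl(\Delta(\lambda),-\bigr)$ is right exact on $S(n,r)$-modules, so
$$\Ext^d\bigl(\Delta(\lambda),\ E^{\otimes|\tau|}\otimes L(\nu)\frob\bigr)\ne0.$$

The alg$S(n,b)$ has good filtration dimension $b-s_p(b)$, by
\cite{totaro} and \cite{mazovs}. So $L(\nu)$ is isomorphic to a bounded
complex of polynomial tilting modules in degrees at most $b-s_p(b)$. Each
indecomposable polynomial tilting module is a summand of a tensor product of
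exterior powers of $E$.

Now $E^{\otimes|\tau|}$ has a good filtration, so it belongs to $\mathcal C$.
Lemma~\ref{lem:bott} and \eqref{eq:vanish} therefore give
$d\le h(\lambda)+b-s_p(b)$. Finally $b-s_p(b)$ is a non-decreasing function of
$b$.
\end{proof}

Both bounds are attained for every $p$ and $r$. The module $\Delta(r)$ is
projective, while $\Delta(1^r)$ has $h(1^r)=(p-1)w$ and has projective
dimension $r-s_p(r)=pw-s_p(w)$ by~\cite{totaro}.

\end{document}
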